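\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}}
\numberwithin{equation}{section}

\title{Existence, uniqueness and light cone for stochastic lattice dynamics
with Coulomb and dipolar interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
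Strong existence and pathwise uniqueness are established for stationary
interacting particle systems on $\Z^d$ with unscreened Coulomb or dipolar
forces, out of equilibrium and at every positive temperature. These systems
violate Liggett's summability condition. The thermodynamic limit of finite
samples of general shape is identified. A local perturbation needs a time of
order at least $\log\log r$ to be felt at distance $r$, uniformly in the volume.
This order is attained with the dipolar kernel, and any further power of a
logarithm in the kernel allows signals to cross every distance in bounded time.
\end{abstract}

\section{Introduction}

This paper constructs, in infinite volume, the Markov dynamics with formal
generator
\begin{equation}\label{gen}
\sum_{x\in\Z^d}\sum_{a\in\cA}c_a\big(\eta|_{x+V},h(x)\big)
\big[f(\eta^{x,a},P+p_a1_{\{x\}})-f(\eta,P)\big],\qquad h=b+J*P,
\end{equation}
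for a kernel $J$ which decays exactly like $|x|^{-d}$. Here $\eta$ is a
configuration with finitely many states per site and $V$ is a fixed finite
neighbourhood of the origin. The move $a$ at the site $x$ changes $\eta$ in
$x+V$ and adds a dipole $p_a$ to the polarization $P$ at $x$. Its rate depends on
the local field $h$, which is the sum of a given field $b$ and of the field of
all the dipoles. The two main examples are the Glauber dynamics of an Ising
magnet with dipolar forces in $\Z^3$ and the Kawasaki dynamics of the lattice
Coulomb gas in $\Z^d$, $d\ge2$. In the latter, a jump of a charge changes the
electric field by that of a dipole.

The decay $|x|^{-d}$ is imposed by electrostatics and magnetostatics, and it is
the first one which is not summable. The total influence of all the sites on one
rate is therefore infinite. Even the rates themselves are a problem, because the
series $J*P$ does not converge absolutely and its value depends on the shape in
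which it is summed. What compensates for this is a cancellation: $J$ is a
Calder\'on--Zygmund kernel.

The general theory of interacting particle systems goes back to Harris
\cite{Har} for finite range and to Liggett \cite{Lig1,Lig2} for infinite range.
Liggett's hypothesis, in the present notation, is $J\in\ell^1$. The martingale
problem was studied by Holley and Stroock \cite{HS}. Gray and Griffeath \cite{GG}
showed that uniqueness can fail without a hypothesis on the long-range
dependence, and a more recent construction under such a hypothesis is in
\cite{Eza}. For Coulomb and dipolar forces there is a large equilibrium theory,
see for instance \cite{Gri,FS}. The closest dynamical results concern Brownian
particles in the continuum. Osada \cite{Osa} treated logarithmic interactions,
and H.~Osada and S.~Osada \cite{OO} recently treated the Coulomb interaction in
every dimension $d\ge2$. These constructions are built on an equilibrium point
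field, as is the one in \cite{Esa} for jump processes. Out of equilibrium, Tsai
\cite{Tsa} solved Dyson's model on the line. We know of no construction of
\eqref{gen} for either of the two examples above. Ours needs no invariant
measure, no reversibility and no lower bound on the rates.

A related question is how fast a perturbation spreads. For a summable power law
the usual iteration bounds the influence at distance $r$ by $e^{Ct}$ times a
negative power of $r$, so that a signal needs a time of order at least $\log r$.
See \cite{HK} for quantum spins and \cite{SEK,GLTG} for dissipative systems,
which include classical jump processes. For exponents at most $d$, the estimates
in \cite{MBK,GTCGG} involve the row sum of the couplings, which diverges with the
volume, and they give no signalling time that grows with the distance. For the
systems \eqref{gen} we prove an estimate which is uniform in the volume and valid
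at all times, and we show that its time scale is the right one.

The method replaces summability by the inequality
$\|J*f\|_1\lesssim\|f\|_1\log(1/\|f\|_1)$ for small bounded stationary fields
$f$. Obtaining such a logarithm by optimizing $L^p$ bounds is Yudovich's device
for the planar Euler equations \cite{Yud}. The fixed point scheme consists of
freezing the field, solving the resulting problem with the same noise, and
iterating in the expected $L^1$ distance. It is the scheme used by Brze\'zniak,
Flandoli and Maurelli \cite{BFM} for stochastic Euler flows, and in deterministic
form by Marchioro and Pulvirenti \cite{MP}.

\section{The main results}

We begin with the hypotheses.

\begin{condition}\label{condJ}
The kernel $J:\Z^d\to\R^{q\times q}$ satisfies $J(x)=K(x)+O(|x|^{-d-1})$. The
function $K$ is smooth on $\R^d\setminus\{0\}$, is homogeneous of degree $-d$,
and has mean zero on the unit sphere. We write $J_R=J1_{\{|x|\le R\}}$.
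\end{condition}

\begin{condition}\label{condc}
The set $S$ of local states and the set $\cA$ of moves are finite, and
$V=\{y\in\Z^d:|y|_\infty\le r_0\}$. A move $a$ has a map $\phi_a:S^V\to S^V$, a
dipole $p_a\in\R^q$ and a measurable rate $c_a(t,x,\zeta,h)\in[0,1]$, where
$\zeta\in S^V$. The rate is Lipschitz in $h\in\R^q$, uniformly in the other
variables. We call the rates homogeneous if they do not depend on $x$.
\end{condition}

The noise is a family $(\Pi_{x,a})$ of independent Poisson point processes of
unit intensity on $(0,\infty)\times[0,1]$, relative to a filtration
$(\mathcal F_t)$. The data $(\eta_0,P_0,b)$ are $\mathcal F_0$-measurable. Given a
predictable field $h$, the evolution is the following.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{At an atom $(t,v)$ of $\Pi_{x,a}$ with
$v\le c_a(t,x,\eta_{t-}|_{x+V},h_t(x))$, the map $\phi_a$ is applied to
$\eta|_{x+V}$ and $p_a$ is added to $P(x)$. Nothing else changes $(\eta,P)$.}
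\end{equation}
For a finite set $\Lambda\subset\Z^d$, the \emph{sample} $\Lambda$ is the process
obtained by setting the rates to zero outside $\Lambda$ and taking
$h_t=b+J*(1_\Lambda P_{t-})$. It is defined one atom after another, for any
kernel $J$.

\begin{remark}\label{examples}
Here are the examples. In the first two, $\Delta H$ is the energy cost of a move.
It is an affine function of $h$ with coefficients depending on $\eta|_{x+V}$, and
may include any finite-range interaction. The Metropolis rate
$1\wedge e^{-\beta\Delta H}$ and the heat-bath rate
$(1+e^{\beta\Delta H})^{-1}$ satisfy Condition \ref{condc} for every finite
$\beta$.

(a) For the dipolar Ising model, $d=3$, $S=\{\pm1\}$ and $P=\eta$. The moves are
the two spin flips, with dipoles $\pm2$. The kernel is $J(0)=0$ and, for
$x\ne0$,
\begin{equation}\label{dip}
J(x)=K(x)=\frac{3x_3^2-|x|^2}{|x|^5}.
\end{equation}
The field $b$ is an external field, possibly random.

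(b) For the lattice Coulomb gas, $S=\{-1,0,1\}$ and $q=d$. A move carries a unit
charge across the bond $(x,x+e_i)$ and has dipole $\pm e_i$. The component
$h_i(x)$ is the electric field on that bond, $P_0=0$, and $b$ is the field of the
initial charges. If $G$ is a fundamental solution of the lattice Laplacian
(the Green function, or minus the potential kernel when $d=2$), then
\[
J_{ij}(x)=G(x+e_i)-G(x)-G(x+e_i-e_j)+G(x-e_j).
\]
By the asymptotic expansions of $G$ in \cite{FU,Uch}, Condition \ref{condJ} holds
with $K$ the Hessian of the Newtonian potential.

(c) Elastoplastic lattice models with bounded Lipschitz rates and the Eshelby
kernel $\cos(4\theta)/|x|^2$ are also of this form, see \cite{NFMB}.
\end{remark}

\begin{condition}\label{conds}
The rates are homogeneous. The group $\Z^d$ acts on the probability space
$(\Omega,\PP)$ by measure-preserving maps $\theta_x$ which leave every
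$\mathcal F_t$ invariant. The data and the noise are stationary, where a field
$f$ is called stationary if $f(x)=f(0)\circ\theta_x$. Finally $P_0(0)\in L^2$.
\end{condition}

Every translation-invariant law of the data with $P_0(0)\in L^2$ can be realized
in this way on a product space. No moment of $b$ is required. We identify a
stationary field with its value at the origin. For such a field $f\in L^2$ the
limit
\[
\cT f=\lim_{R\to\infty}J_R*f
\]
exists in $L^2$, by Lemma \ref{CZ} below.

\begin{definition}
A stationary solution is an adapted c\`adl\`ag stationary process $(\eta,P)$
which obeys \eqref{rule} for a predictable stationary field $h$, with
$h_t=b+\cT P_t$ almost surely for almost every $t$.
\end{definition}

We compare two processes driven by the same noise by means of
\begin{equation}\label{defu}
u_t(x)=\PP\big(\eta_s(x)\ne\eta'_s(x)\text{ for some }s\le t\big)
+\E|P_t(x)-P'_t(x)|.
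\end{equation}
This quantity satisfies the triangle inequality. For stationary processes it does
not depend on $x$. Our first result is the following.

\begin{theorem}\label{main}
Under Conditions \ref{condJ}, \ref{condc} and \ref{conds} there is a unique
stationary solution. It is adapted to the completed filtration generated by the
data and the noise. Moreover:
\begin{enumerate}
\item the finite-range systems with kernel $J_R$ converge to it, in the sense that
$u_t\to0$ for every $t$ as $R\to\infty$;
\item two solutions with the same $b$ satisfy $u_t\le Cu_0^{\exp(-Ct)}$ on
$[0,T]$, where $C$ depends only on the model, on $T$ and on a bound for
$\|P_0-P_0'\|_2$.
\end{enumerate}
\end{theorem}

The limit of large samples depends on their shape. Let $D\subset\R^d$ be bounded
and open with $|\partial D|=0$. We consider measurable families
$(\eta^\xi,P^\xi)_{\xi\in D}$ of stationary processes, all with the same data and
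noise, which obey \eqref{rule} with the fields
\begin{equation}\label{twoscale}
h^\xi_t=b+\cT P^\xi_t+H_t(\xi),\qquad
H_t(\xi)=\pv\int_DK(\xi-\xi')\,\E P^{\xi'}_t(0)\,d\xi'.
\end{equation}
In example (a), $H$ is the demagnetizing field.

\begin{theorem}\label{thermo}
Under the hypotheses of Theorem \ref{main} there is a unique such family, up to a
null set of $\xi$. Assume also that the action $\theta$ is ergodic, and let
$\eta^N$ be the configuration of the sample $\Lambda_N=\Z^d\cap ND$. Then for
every $T$
\[
\lim_{N\to\infty}\int_D\PP\Big(\eta^N_t(\lfloor N\xi\rfloor)\ne
\eta^\xi_t(\lfloor N\xi\rfloor)\text{ for some }t\le T\Big)\,d\xi=0 .
\]
\end{theorem}

\begin{remark}
If $D$ is a ball, then in examples (a) and (b) Newton's theorem gives
$\pv\,K*1_D=0$ in $D$. By uniqueness $H=0$, so spherical samples converge to the
process of Theorem \ref{main}.
\end{remark}

The next result assumes neither homogeneity nor stationarity.

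\begin{theorem}\label{cone}
Assume Conditions \ref{condJ} and \ref{condc}. Consider two copies of a finite
sample $\Lambda$ with the same rates, noise and field $b$. Suppose that their
initial data agree outside the origin and that $|P_0(0)-P_0'(0)|\le2$. Then, for
all $x\ne0$ and $t\ge0$,
\begin{equation}\label{LR}
u_t(x)\le C\exp\big(2e^{Ct}\big)\,|x|^{-e^{-Ct}/2}.
\end{equation}
The constant $C$ depends only on $J$, $r_0$, $|\cA|$, $\max_a|p_a|$ and the
Lipschitz constant of the rates. In particular, $u_t(x)\to0$ as $|x|\to\infty$,
uniformly in $\Lambda$ and in $t\le(3C)^{-1}\log\log|x|$.
\end{theorem}

To test this bound we take $K$ from \eqref{dip} and set, for $0\le\nu\le1$,
\begin{equation}\label{Jnu}
J^\nu(x)=K(x)\ell(|x|),\qquad \ell(r)=\big(\log(e+r)\big)^\nu,\qquad J^\nu(0)=0.
\end{equation}
Thus $J^0$ is the dipolar kernel.

\begin{theorem}\label{sharp}
Fix $\nu\in[0,1]$. There are $c,C>0$ with the following property. For every large
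integer $R$ there are a finite sample with kernel $J^\nu$, with three local states
and three moves with $1$-Lipschitz rates, two initial data as in Theorem
\ref{cone}, a site $x$ with $|x|\ge R$, and a time
\[
t\le C\log\log R\quad\text{if }\nu=0,\qquad t\le C\quad\text{if }\nu>0,
\]
such that the two laws of $\eta_t(x)$ are at total variation distance at least
$c$.
\end{theorem}

\begin{remark}
Uniqueness in Theorem \ref{main} is asserted among stationary solutions.
Discontinuous rates, as at zero temperature, and unbounded rates are not covered.
The rates in Theorem \ref{sharp} depend on $t$ and $x$. That theorem shows that
$\log\log r$ is optimal in the class of Theorem \ref{cone}; a particular model in
the class may be slower.
\end{remark}

\subsection{The strategy}

When the field is prescribed, \eqref{rule} is a finite-range system, and two such
systems separate at a rate controlled by the $L^1$ distance of their fields
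(Lemma \ref{frozen}). That distance is in turn controlled by the distance of the
polarizations, up to a logarithm (Lemma \ref{loglemma}). Osgood's lemma then gives
Theorem \ref{main} in Section \ref{sec-inf}. The same two estimates, averaged over
a sample, give Theorem \ref{thermo} in Section \ref{sec-thermo}. Averaged over
dyadic cubes, they give Theorem \ref{cone} in Section \ref{sec-cone}. In Section
\ref{sec-sharp} we prove a reverse inequality for sparse sets of dipoles, which
shows that the logarithm is really present, and we deduce Theorem \ref{sharp}.

\subsection{A logarithmic inequality for $J$ and other tools}

For $f\in L^2(D\times\Omega;\R^q)$ put
\[
\cT_Df(\xi)=\cT f(\xi)+\pv\int_DK(\xi-\xi')\,\E f(\xi')\,d\xi',
\]
so that \eqref{twoscale} reads $h_t=b+\cT_DP_t$. The following facts are
consequences of classical theorems. They are checked in Appendix \ref{appCZ}.

\begin{lemma}\label{CZ}
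The limit defining $\cT$ exists in $L^2$. For $1<p\le2$, the following operators
have $L^p$ norm at most $C/(p-1)$, with $C$ independent of $p$ and $R$:
convolution with $J_R$ or $J$ on $\Z^d$; convolution with $J_R$ on stationary
fields; $\cT$; and $\cT_D$. Moreover, for finitely supported $f$ on $\Z^3$,
$R\ge2$ and $\lambda>0$,
\begin{equation}\label{weak}
\#\big\{|(J^\nu1_{\{|x|\le R\}})*f|>\lambda\big\}\le C\ell(R)\|f\|_1/\lambda .
\end{equation}
\end{lemma}

For $M\ge1$ let
\[
\gamma_M(\delta)=\delta\log(e+M/\delta),\qquad\gamma_M(0)=0.
\]
This function is continuous and increasing. The ratio $\gamma_M(\delta)/\delta$ is
decreasing and at least $1$, so $\gamma_M$ is also subadditive.

\begin{lemma}\label{loglemma}
Let $\mathcal S$ be a linear operator on functions on a measure space $(X,\mu)$,
with $L^p$ norm at most $C_0/(p-1)$ for $1<p\le2$. If $\|f\|_1\le\delta$ and
$\|f\|_2\le M$, then for every measurable set $Y$
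\[
\int_Y|\mathcal Sf|\,d\mu\le2eC_0\,\max(1,\mu(Y))\,\gamma_M(\delta).
\]
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Put $\vartheta=1/\log(e+M/\delta)\in(0,1]$ and
$1/p=1-\vartheta/2$. Then $1/(p-1)\le2/\vartheta$ and
$\|f\|_p\le\delta(M/\delta)^\vartheta\le e\delta$. By H\"older's inequality the
integral is at most $\mu(Y)^{\vartheta/2}\|\mathcal Sf\|_p$.
\end{proof}

Since the rates are at most $1$, the number of moves at a site up to time $t$ is
bounded by a Poisson variable of mean $|\cA|t$. Hence every process which obeys
\eqref{rule} satisfies
\begin{equation}\label{L2}
\|P_t(x)-P_0(x)\|_{L^2(\Omega)}\le C(1+t).
\end{equation}

\section{The infinite system}\label{sec-inf}

\subsection{The system with a prescribed field}

\begin{lemma}\label{frozen}
Given a predictable field $h$, there is a unique adapted c\`adl\`ag process which
obeys \eqref{rule}. It is a measurable function of $h$, the data and the noise.
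Under Condition \ref{conds} it is stationary if $h$ is. Two such processes, with
fields $h,h'$, with the same noise and with rates which agree on $x+V$, satisfy
\begin{equation}\label{basic}
u_t(x)\le u_0(x)+C\int_0^t\sum_{|y-x|_\infty\le2r_0}
\Big(u_s(y)+\E|h_s(y)-h'_s(y)|\Big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We use the construction of Harris \cite{Har}. Explore the atoms backwards in time
from $(t,x)$. An atom at $y$ is relevant if $y+V$ contains a site already reached,
and in that case all the sites of $y+V$ are reached. The number of sites reached
is dominated by a branching process with bounded rate and offspring, so it is
almost surely finite. The state at $(t,x)$ is obtained by applying \eqref{rule} to
finitely many atoms in chronological order. This proves the first three
assertions.

Suppose that a disagreement of $\eta(x)$ appears at time $s$, or that
$P(x)-P'(x)$ changes at time $s$. Then some $\Pi_{y,a}$ with $y\in x+V$ has an
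atom $(s,v)$, and one of two things happens. Either $\eta_{s-}$ and $\eta'_{s-}$
differ somewhere in $y+V$, or they have a common restriction $\zeta$ to $y+V$ and
$v$ lies between $c_a(s,y,\zeta,h_s(y))$ and $c_a(s,y,\zeta,h'_s(y))$. Both events
are predictable, and in the second one the interval for $v$ has length at most
$C|h_s(y)-h_s'(y)|$. The compensation formula gives \eqref{basic}.
\end{proof}

In particular, changing $h$ on a $dt\otimes\PP$-null set does not change the
process. For stationary processes, Gronwall's lemma turns \eqref{basic} into
\begin{equation}\label{basic2}
u_t\le C_T\Big(u_0+\int_0^t\E|h_s(0)-h'_s(0)|\,ds\Big),\qquad t\le T.
\end{equation}

\subsection{The self-consistent field}

We treat Theorem \ref{main} and the first assertion of Theorem \ref{thermo}
together. Let $(X,\mathcal S)$ be either $(\Omega,\cT)$ or
$(D\times\Omega,\cT_D)$. In the second case $u_t$ denotes the average over
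$\xi\in D$ of the distance \eqref{defu}, and $D$ carries the normalized Lebesgue
measure.

\begin{proposition}\label{fixed}
There is a unique stationary process, or family of processes, which obeys
\eqref{rule} with $h_t=b+\mathcal SP_t$.
\end{proposition}

\begin{proof}
Fix $T$. By \eqref{L2} there is $M$ which bounds $u_t$ and
$\|P_t-P_t'\|_{L^2(X)}$ for $t\le T$, for any two processes with the given data.
Lemmas \ref{CZ} and \ref{loglemma} give
\begin{equation}\label{field}
\|\mathcal SP_t-\mathcal SP'_t\|_{L^1(X)}\le C\gamma_M(u_t).
\end{equation}

\textbf{First step: uniqueness.} For two solutions, \eqref{basic2} and
\eqref{field} give $u_t\le C\int_0^t\gamma_M(u_s)\,ds$. Hence $u=0$ by Lemma
\ref{osgood}.

\textbf{Second step: existence.} Put $g^0=0$. Given $g^n$, let $(\eta^n,P^n)$ be
the process of Lemma \ref{frozen} with field $b+g^n$, and set
$g^{n+1}_t=\mathcal SP^n_{t-}$. The operator $\cT$ is an $L^2$ limit of finite
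combinations of shifts, and the other part of $\cT_D$ is deterministic. So
$g^{n+1}$ has a predictable version in $L^2([0,T]\times X)$. Let $u^{n,k}$ be the
distance between the $n$-th and the $k$-th process. By \eqref{basic2} and
\eqref{field},
\[
u^{n+1,k+1}_t\le C\int_0^t\gamma_M(u_s^{n,k})\,ds .
\]
By Fatou's lemma, $w_t=\limsup_{n,k\to\infty}u_t^{n,k}$ satisfies
$w_t\le C\int_0^t\gamma_M(w_s)\,ds$, so $w=0$. By \eqref{field} and dominated
convergence, $g^n$ converges in $L^1([0,T]\times X)$ to a predictable limit $g$.
Let $(\eta,P)$ be the process with field $b+g$. Its distance from $(\eta^n,P^n)$
tends to zero by \eqref{basic2}, and then $g=\mathcal SP$ by \eqref{field}. By
uniqueness the solutions for different $T$ are consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are in Proposition \ref{fixed}. The iteration uses only
the data and the noise, which gives the assertion on the filtration. For (1),
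write
\[
J_R*P^R_s-\cT P_s=J_R*(P_s^R-P_s)+(J_R*P_s-\cT P_s),
\]
where $P^R$ belongs to the finite-range system. Lemmas \ref{CZ} and
\ref{loglemma} and \eqref{basic2} give
\[
u_t\le C\int_0^T\|J_R*P_s-\cT P_s\|_2\,ds+C\int_0^t\gamma_M(u_s)\,ds.
\]
The first term tends to zero by dominated convergence, and Lemma \ref{osgood}
applies. For (2), enlarge $M$ by $\|P_0-P'_0\|_2$. Then
$u_t\le Cu_0+C\int_0^t\gamma_M(u_s)\,ds$, and we use Lemma \ref{osgood} again.
\end{proof}

\section{The thermodynamic limit}\label{sec-thermo}

In this section the action is ergodic. Write $x_N(\xi)=\lfloor N\xi\rfloor$ and
$Q_x=(x+[0,1)^d)/N$. For a random field $F$ on $\Z^d$ let
$\|F\|_N^2=N^{-d}\sum_x\E|F(x)|^2$. We extend $f\in L^2(D\times\Omega)$ by zero
outside $D$ and put
\[
I_Nf(x)=N^d\int_{Q_x}f(\xi)\circ\theta_x\,d\xi .
\]
By Jensen's inequality, $\|I_Nf\|_N^2\le\int_D\E|f|^2\,d\xi$.

\begin{lemma}\label{2s}
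For every $f\in L^2(D\times\Omega;\R^q)$,
\[
\lim_{N\to\infty}\int_D\E\big|(J*I_Nf)(x_N(\xi))
-\cT_Df(\xi)\circ\theta_{x_N(\xi)}\big|^2\,d\xi=0 .
\]
\end{lemma}

\begin{proof}
Both terms depend linearly on $f$, with $L^2$ norms bounded uniformly in $N$. By
ergodicity, the constants and the differences
$\nabla_ig'=g'\circ\theta_{e_i}-g'$ span a dense subspace of $L^2(\Omega)$. So we
may take $f=\varphi(\xi)g$, where $\varphi\in C_c^\infty(D)$ and $g$ is of one of
these two kinds. Put $\varphi_N(x)=\varphi(x/N)$. Since
$\|I_Nf-\varphi_Ng\|_N\to0$, we may replace $I_Nf$ by $\varphi_Ng$.

Let $g=\nabla_ig'$. Then $\|\varphi_Ng-\nabla_i(\varphi_Ng')\|_N\to0$, and
$J*\nabla_i(\varphi_Ng')=(\nabla_iJ)*(\varphi_Ng')$. The kernel $\nabla_iJ$ is
summable, and
\[
\big\|(\nabla_iJ)*(\varphi_Ng')-\varphi_N\,(\nabla_iJ)*g'\big\|_N
\le\|g'\|_2\sum_y|\nabla_iJ(y)|\,\|\varphi_N(\cdot-y)-\varphi_N\|_N\to0 .
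\]
Now $(\nabla_iJ)*g'=\cT g$ by Appendix \ref{appCZ}, and $\E g=0$. This is the
claim for such $g$.

Let $g$ be constant and let $R>2\,\mathrm{diam}\,D$. For large $N$ and
$x=x_N(\xi)$ with $\xi\in D$,
\[
J*\varphi_N(x)=\sum_{|y|\le RN}J(y)\big(\varphi_N(x-y)-\varphi_N(x)\big)
+\varphi_N(x)\sum_{|y|\le RN}J(y).
\]
Applied to $g$, the last term tends to $\varphi(\xi)\cT g$. In the first sum,
$J-K$ contributes $O(N^{-1}\log N)$. What remains is a Riemann sum for
\[
\int_{|z|\le R}K(z)\big(\varphi(\xi-z)-\varphi(\xi)\big)\,dz
=\pv\,K*\varphi(\xi),
\]
whose integrand is $O(|z|^{1-d})$. The convergence is uniform in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thermo}]
The family was constructed in Proposition \ref{fixed}. Let $(\eta^N,P^N)$ and
$h^N$ belong to the sample. Let $u^\xi_t(y)$ be the distance \eqref{defu} between
the sample and $(\eta^\xi,P^\xi)$, and define
\[
U_N(t)=\int_Du_t^\xi(x_N(\xi))\,d\xi,\qquad
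W_N(t)=\int_D\E|h_t^N-h_t^\xi|(x_N(\xi))\,d\xi .
\]
By \eqref{L2}, $u^\xi_t(y)$ is bounded for $t\le T$. The points $\xi$ within
$C/N$ of $\partial D$ therefore contribute $o(1)$ to $U_N$. For the other points
we apply \eqref{basic} at $x_N(\xi)$.

A site $y$ in that inequality equals $x_N(\xi')$, where $\xi'=\xi+z/N$ and
$|z|_\infty\le2r_0$. By the triangle inequality and \eqref{basic2}, replacing the
process with index $\xi$ by the one with index $\xi'$ in the terms at $y$ costs at
most $C\int_0^T\E|h^\xi_s-h^{\xi'}_s|(0)\,ds$. The integral of this cost over
$\xi$ tends to zero, because $h^\xi-b\in L^1(D\times[0,T]\times\Omega)$ and
translations are continuous in $L^1$. Hence
\begin{equation}\label{UN}
U_N(t)\le o(1)+C\int_0^t\big(U_N(s)+W_N(s)\big)\,ds,\qquad t\le T.
\end{equation}

Set $F_s=1_{\Lambda_N}P^N_s-I_NP_s$, where $P_s=(P_s^\xi)_{\xi\in D}$. If
$Q_x\subset D$, then
\[
|F_s(x)|\le N^d\int_{Q_x}|P^N_s(x)-P_s^\xi(x)|\,d\xi .
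\]
The cells which meet $\partial D$ have total volume $o(1)$. Thus
$N^{-d}\sum_x\E|F_s(x)|\le U_N(s)+o(1)$, and $\|F_s\|_N\le M$ for some $M$. We
apply Lemma \ref{loglemma} on $\Z^d\times\Omega$, with $N^{-d}$ times the counting
measure on $\Z^d$ and $Y=x_N(D)\times\Omega$. Together with Lemma \ref{2s} for
$f=P_s$, this gives
\[
W_N(s)\le C\gamma_M(U_N(s))+\eps_N(s),
\]
where $\eps_N$ is uniformly bounded and tends to zero for almost every $s$. We
insert this in \eqref{UN}, and Lemma \ref{osgood} gives $U_N(T)\to0$.
\end{proof}

\section{The light cone}\label{sec-cone}

We compare the discrepancy with a power of the distance whose exponent decreases
in time, as in the estimates with loss of regularity of Bahouri and Chemin
\cite{BC}.

\begin{proof}[Proof of Theorem \ref{cone}]
\textbf{First step: an inequality between scales.} Fix $x\ne0$. Let $B_j$,
$j\ge0$, be the lattice cube with centre $x$ and radius $2^j(2r_0+1)$, and put
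\[
\delta_j(t)=2^{-jd}\sum_{y\in B_j}u_t(y).
\]
These functions are continuous in $t$. The difference of the two fields is $J*f$,
where $f_s=1_\Lambda(P_s-P_s')$. Summing \eqref{basic} over $B_j$, we get
\[
\delta_j(t)\le\delta_j(0)+C\int_0^t\Big(\delta_{j+1}(s)
+2^{-jd}\sum_{y\in B_{j+1}}\E|J*f_s(y)|\Big)\,ds .
\]
For the part $f_s1_{B_{j+2}}$ we use Lemma \ref{loglemma}, with $2^{-jd}$ times
the counting measure. Its $L^1$ norm is at most $4^d\delta_{j+2}(s)$, and its
$L^2$ norm is at most $C(1+s)$ by \eqref{L2}. If $k\ge j+3$, the set
$B_k\setminus B_{k-1}$ is at distance at least $c2^k$ from $B_{j+1}$. The part of
$f_s$ in this set therefore contributes at most $C\delta_k(s)$. So there is
$C_1\ge1$ such that, with $M(s)=C_1(1+s)$,
\begin{equation}\label{scales}
\delta_j(t)\le\delta_j(0)+C_1\int_0^t\Big(\gamma_{M(s)}(\delta_{j+2}(s))
+\sum_{k>j}\delta_k(s)\Big)\,ds .
\end{equation}

\textbf{Second step: a supersolution.} Let $n=\log_2|x|$. We have
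$\delta_j(0)\le3\cdot2^{-jd}$, and $\delta_j(0)=0$ unless $j\ge n-C$. Hence
$\delta_j(0)\le A_02^{-(j+n)/2}$ for a constant $A_0\ge1$. For $\lambda\ge1$ define
\[
\alpha(t)=\tfrac12e^{-\lambda t},\qquad
\psi_j(t)=A_0\,e^{1/\alpha(t)}\,2^{-\alpha(t)(j+n)} .
\]
Then $\psi_j(0)>\delta_j(0)$ and
\[
\psi_j'=\lambda\psi_j\big(\alpha^{-1}+\alpha(j+n)\log2\big).
\]
On the other hand $\sum_{k>j}\psi_k\le C\psi_j/\alpha$. Since
$1/\psi_j\le2^{\alpha(j+n)}$, we also have
\[
\gamma_{M(t)}(\psi_{j+2})\le\gamma_{M(t)}(\psi_j)
\le\psi_j\big(\log(e+M(t))+\alpha(j+n)\log2\big).
\]
Finally $\log(e+M(t))\le C/\alpha(t)$, with $C$ independent of $\lambda\ge1$. We
can thus fix $\lambda$, independently of $x$ and $\Lambda$, so that
\begin{equation}\label{super}
C_1\Big(\gamma_{M(t)}(\psi_{j+2})+\sum_{k>j}\psi_k\Big)\le\psi_j'
\qquad\text{for all }j,t.
\end{equation}

\textbf{Third step: comparison.} Fix $T$. The function $u_t$ vanishes outside
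$(\Lambda+V)\cup\{0\}$, so $\delta_j\le C_{\Lambda,T}2^{-jd}$ on $[0,T]$. Hence
$\delta_j<\psi_j$ on $[0,T]$ for all but finitely many $j$. If this inequality
failed for some $j$, there would be a first time $t$ at which
$\delta_j(t)=\psi_j(t)$ for some $j$. By \eqref{scales} and \eqref{super},
\[
\delta_j(t)\le\delta_j(0)+\psi_j(t)-\psi_j(0)<\psi_j(t),
\]
which is a contradiction. Therefore $u_t(x)\le\delta_0(t)\le\psi_0(t)$, and this
gives \eqref{LR}. If $t\le(3C)^{-1}\log\log|x|$, the right side of \eqref{LR} is at
most $C\exp\big(2(\log|x|)^{1/3}-\tfrac12(\log|x|)^{2/3}\big)$.
\end{proof}

\section{Optimality of the light cone}\label{sec-sharp}

Throughout this section $d=3$ and $J=J^\nu$ is given by \eqref{Jnu}.

\subsection{A reverse inequality}

The following lemma says that the fields of a sparse set of parallel dipoles
cannot cancel each other at most scales. It is in the spirit of Stein's converse
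to the $L\log L$ theorem \cite{Ste}.

\begin{lemma}\label{growth}
There are $\eps,c>0$ and $\rho_*$ with the following property. Let $B$ be a
lattice cube of side $\rho\ge\rho_*$. Let $F\subset\Z^3$ be finite, with
$\mathrm{dist}(F\setminus B,B)\ge\rho$ and $1\le n:=|F\cap B|\le\rho^\eps$. Then
\[
\sum_{y\in B\setminus F}1\wedge|J*1_F(y)|\ge c\,n\,(\log\rho)^{1+\nu}.
\]
\end{lemma}

\begin{proof}
Write $h=J*1_F$ and $L=\log\rho$. We will choose a large power of two $A$, then a
small $\kappa\in(0,1]$ with $(4A)^\kappa\le2$, then $\eps=\kappa/40$, and last
$\rho_*$.

\textbf{First step: good scales.} For $z\in F\cap B$ let $m_z(i)$ be the number of
points of $F\cap B$ within distance $2^i$ of $z$. Call $i\ge0$ \emph{good} for $z$
if
\[
m_z(i+j)\le2^{\kappa j}m_z(i)\qquad\text{for all }j\ge0.
\]
Take the smallest bad index $i$ and a $j$ for which this fails, discard the
interval $[i,i+j)$, and repeat from $i+j$. The discarded intervals are disjoint
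and cover the bad indices. Over each of them $\log_2m_z$ increases by more than
$\kappa$ times the length. So there are at most $\kappa^{-1}\log_2n$ bad indices.
By the choice of $\eps$, the interval
$\mathcal I=[\frac1{20}\log_2\rho,\frac1{10}\log_2\rho]$ contains at least $cL$
good indices.

\textbf{Second step: the field at a good scale.} Let $i\in\mathcal I$ be good for
$z$, and put
\[
r=A2^i,\qquad m=m_z(i),\qquad\lambda=mr^{-3}.
\]
For $\rho_*$ large we have $r\le\rho/4$ and $\lambda L^\nu\le1$. Also $\ell(r)$,
$\ell(2Ar)$ and $\ell(2\rho)$ are comparable to $L^\nu$, with absolute constants.
We claim that
\begin{equation}\label{claim}
\#\big\{y\in B:\ |y-z|<r,\ |h(y)|\ge c_1\lambda L^\nu\big\}\ge c_1r^3 .
\end{equation}

The function $K$ is real analytic and not constant. Hence every open orthant
contains two balls $U_1,U_2\subset\{1/2<|y|<1\}$ such that
$|K(y_1)-K(y_2)|\ge4c_0$ for all $y_1\in U_1$, $y_2\in U_2$, with $c_0>0$ absolute.
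Choose the orthant so that the lattice points of $z+rU_1$ and $z+rU_2$ lie in $B$.
After decreasing $c_0$, each of these two sets has at least $c_0r^3$ lattice
points. For such a point $y$ we split $h(y)=\sum_{w\in F}J(y-w)$ into four parts.

The $m$ points with $|w-z|\le r/A$ give
\[
\lambda\ell(r)\Big[K\Big(\frac{y-z}r\Big)+O(A^{-1})+O(1/\log r)\Big].
\]

There are at most $(A^{2\kappa}-1)m$ points with $r/A<|w-z|\le Ar$. By
\eqref{weak}, their contribution exceeds $c_0\lambda\ell(r)/2$ in modulus for at
most $C(A^{2\kappa}-1)r^3$ of the points $y$.

For the remaining points of $F$ we use
$|J(y-w)-J(z-w)|\le Cr|w-z|^{-4}\ell(|w-z|)$. Those in $B$ give a term independent
of $y$, up to an error
\[
Cr\ell(r)\sum_{k\ge1}\frac{(2^kA^2)^\kappa m}{(2^kAr)^4}
\le CA^{-2}\lambda\ell(r).
\]

Those outside $B$ give a term independent of $y$, up to an error
\[
Cr\ell(\rho)/\rho\le C(r^4/\rho)\,\lambda\ell(r)\le CA^4\rho^{-3/5}\lambda\ell(r).
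\]

With $A$, $\kappa$ and $\rho_*$ chosen in this order, we obtain a number $g$ such
that
\[
\Big|\frac{h(y)}{\lambda\ell(r)}-\Big(K\Big(\frac{y-z}r\Big)-g\Big)\Big|\le c_0
\]
for all but $c_0r^3/2$ of the points $y$. On one of $U_1,U_2$ we have
$|K-g|\ge2c_0$ everywhere. This proves \eqref{claim}.

\textbf{Third step: summation.} Let $G_k$ be the set of $z\in F\cap B$ which have
a good index in $\mathcal I$ with $2^{-k-1}<\lambda\le2^{-k}$. From a good index
to any larger index, $\lambda$ decreases by a factor at least $4$. Distinct good
indices of $z$ therefore give distinct values of $k$, and $\sum_k|G_k|\ge cnL$.

For $z\in G_k$ let $r_z$ be the corresponding radius. By Vitali's lemma there are
disjoint balls, with centres $z\in G_k$ and radii $r_z$, whose threefold dilates
cover $G_k$. Since the indices are good, each dilate contains at most
$(4A)^\kappa m\le2^{1-k}r_z^3$ points of $F\cap B$. So the radii of the selected
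balls satisfy $\sum r_z^3\ge2^{k-1}|G_k|$, and \eqref{claim} gives
\[
\#\{y\in B:|h(y)|\ge c_12^{-k-1}L^\nu\}\ge c_12^{k-1}|G_k| .
\]
We multiply by $2^{-k}L^\nu$ and sum over the $k$ with $G_k\ne\emptyset$. These
satisfy $2^{-k}L^\nu\le2$, so the left side sums to at most
$C\sum_{y\in B}1\wedge|h(y)|$. The right side sums to at least $cnL^{1+\nu}$.
Removing the points of $F\cap B$ from the sum over $y$ costs at most $n$, which is
negligible for $\rho_*$ large.
\end{proof}

\subsection{Transmission of a signal}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $S=\{0,1,2\}$, $V=\{0\}$ and $b=0$. We call a site in state $1$
\emph{marked}. A site in state $2$ carries a unit dipole, so that $P=1_F$, where
$F$ is the set of sites in state $2$. The moves and their rates are
\[
0\to1:\ w_1(t,x)(1\wedge|h|),\qquad
0\to2:\ w_2(t,x)(1\wedge|h|),\qquad
1\to2:\ w_2(t,x).
\]
The switches $w_1,w_2\in\{0,1\}$ are deterministic and vanish unless stated
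otherwise below. In the first initial configuration all the sites are in state
$0$; then $h=0$ and nothing ever happens. The second differs from it by a dipole
at the origin, and we follow its evolution.

\textbf{First step: the geometry.} Let $Z_0$ be a lattice cube of side $R$ which
contains the origin, and put $Z_k=Z_0+10kRe_3$. If $w\in Z_j$ and $y\in Z_k$ with
$j<k$, then $J(y-w)>0$ by \eqref{dip}. If $j=k-1$, then $J(y-w)\ge cR^{-3}$.

Set $\rho_0=R$, $\rho_{k+1}=\lceil\rho_k^{1-\eps/6}\rceil$ and $L_k=\log\rho_k$.
Let $k_*$ be the last index such that $\rho_0,\dots,\rho_{k_*}\ge\rho_*$. After
enlarging $\rho_*$, we have for $k\le k_*$
\begin{equation}\label{rho}
\rho_{k+1}\le\rho_k/2,\qquad L_{k+1}\le(1-\eps/12)L_k,\qquad
\rho_{k_*}\le\rho_*^2 .
\end{equation}
Inside $Z_k$ choose $N_k\ge\max\{1,(R/4\rho_k)^3\}$ cubes of side $\rho_k$, at
mutual distances at least $\rho_k$. We call them the cells of $Z_k$. The only cell
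of $Z_0$ is $Z_0$ itself.

The stages $k=0,\dots,k_*$ are run one after another. In stage $k$ we first put
$w_1=1$ on the cells of $Z_k$ for a time $1/L_k$; this is omitted when $k=0$. We
then put $w_2=1$ on these cells for a time $T_1L_k^{-\nu}$, where $T_1$ is a
constant fixed below. The stage \emph{succeeds} if, at its end, at least $N_k/4$
cells contain more than $\rho_k^\eps$ dipoles each. In that case
\begin{equation}\label{next}
h\ge cN_k\rho_k^\eps R^{-3}\ge c\rho_k^{\eps-3}\qquad\text{on }Z_{k+1}.
\end{equation}

\textbf{Second step: one stage.} Let $k\ge1$, and condition on a history in which
stage $k-1$ has succeeded. While $w_1=1$ the field does not change, so the sites
of the cells are marked independently. By \eqref{next}, the expected number of
marks in a cell is at least
\[
c\rho_k^3\rho_{k-1}^{\eps-3}/L_k\ge c\rho_k^{\eps/2}/L_k .
\]
For $\rho_*$ large, each cell therefore receives at least $L_k$ marks with
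probability at least $0.9$, independently of the others.

Consider such a cell while $w_2=1$, and let $n$ be its number of dipoles. When
$n=0$, this number increases at rate at least $L_k$. When $1\le n\le\rho_k^\eps$,
it increases at rate at least $cnL_k^{1+\nu}$ by Lemma \ref{growth}. These lower
bounds hold whatever the state of the other cells, and two cells never jump
together. By thinning, the numbers $n$ dominate independent pure birth processes
with these rates. The mean time such a process takes to exceed $\rho_k^\eps$ is at
most
\[
\frac1{L_k}+\frac{1+\eps L_k}{cL_k^{1+\nu}}\le C_2L_k^{-\nu}.
\]
Take $T_1=10C_2$. By Markov's inequality, the number of cells which exceed
$\rho_k^\eps$ dominates a binomial variable with parameters $N_k$ and $0.8$. By
Hoeffding's inequality, the stage fails with probability at most $e^{-N_k/2}$. The
same bound holds for $k=0$, where the count starts from $n=1$.

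\textbf{Third step: conclusion.} By \eqref{rho}, $N_k\ge\max\{1,8^k/64\}$. All the
stages thus succeed with probability at least $\prod_k(1-e^{-N_k/2})\ge c$,
uniformly in $R$. On that event, \eqref{next} and \eqref{rho} give
$h(x)\ge c\rho_*^{-6}$ at the site $x=10(k_*+1)Re_3$. We finally put $w_2=1$ at $x$
for one unit of time. At the end $\eta(x)=2$ with probability bounded below
uniformly in $R$, whereas $\eta(x)=0$ for the first initial configuration.

The sample is $\Lambda=Z_0\cup\dots\cup Z_{k_*+1}$, and the total time is at most
$1+C\sum_{k\le k_*}L_k^{-\nu}$. By \eqref{rho} the $L_k$ decrease geometrically.
The total time is therefore $O(\log\log R)$ if $\nu=0$, and it is bounded if
$\nu>0$.
\end{proof}

\appendix

\section{An Osgood inequality}

\begin{lemma}\label{osgood}
Let $w:[0,T]\to[0,M]$ be measurable and satisfy
$w_t\le\eps+C\int_0^t\gamma_M(w_s)\,ds$, with $\eps\ge0$. Then
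\[
w_t\le2eM(\eps/M)^{\exp(-Ct)} .
\]
\end{lemma}

\begin{proof}
We may assume $\eps>0$. Let $z_t$ be the right side of the hypothesis, so that
$z'\le C\gamma_M(z)$. The function $y=\log(e+M/z)$ satisfies
$y'\ge-z'/z\ge-Cy$. Hence $e+M/z_t\ge Q$, where $Q=(M/\eps)^{\exp(-Ct)}$. If
$Q\ge2e$, then $w_t\le z_t\le2M/Q$. Otherwise $w_t\le M\le2eM/Q$.
\end{proof}

\section{Proof of Lemma \ref{CZ}}\label{appCZ}

We use the following classical results \cite[Sections 5.3 and 5.4]{Gra}. Suppose
that a kernel $k\in L^1(\R^d)$ satisfies
\begin{equation}\label{hor}
\|\hat k\|_\infty+\sup_{y\ne0}\int_{|x|\ge2|y|}|k(x-y)-k(x)|\,dx\le B .
\end{equation}
Then convolution with $k$ is of weak type $(1,1)$ with constant $C_dB$, and its
$L^p$ norm is at most $C_dB/(p-1)$ for $1<p\le2$. For $K$ as in Condition
\ref{condJ}, the truncations $K^{r,R}=K1_{\{r\le|x|\le R\}}$ satisfy \eqref{hor}
uniformly in $r$ and $R$. The associated operators converge strongly in $L^p$ to
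the principal value operator.

\textbf{The lattice.} Given $f$ on $\Z^d$, put $F(\xi)=f(\lfloor\xi\rfloor)$. For
$R\ge2$, the difference between $J_R*f(\lfloor\xi\rfloor)$ and $K^{1,R}*F(\xi)$ is
bounded by the convolution of $|F|$ with
\[
C(1+|\xi|)^{-d-1}+CR^{-d}1_{\{||\xi|-R|\le C\}} .
\]
The $L^1$ norm of this function is bounded uniformly in $R$. This gives the bound
for $J_R$ on $\Z^d$, and the one for $J$ follows by Fatou's lemma. For
\eqref{weak} we write
\[
K^{1,R}(x)\,\ell(|x|)=\ell(1)K^{1,R}(x)+\int_1^RK^{r,R}(x)\,\ell'(r)\,dr .
\]
This kernel satisfies \eqref{hor} with $B=C\ell(R)$. The same comparison with the
lattice applies, with the error multiplied by $\ell(R)$.

\textbf{Stationary fields.} We use Calder\'on's transference argument \cite{Cal}.
Apply the lattice bound to the restriction of a stationary field $f$ to a cube of
radius $n+R$, and take expectations. This gives
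\[
(2n+1)^d\,\E|J_R*f|^p\le\Big(\frac C{p-1}\Big)^p(2n+2R+1)^d\,\E|f|^p,
\]
and we let $n\to\infty$.

The invariant functions and the differences $\nabla_ig$ span a dense subspace of
$L^2(\Omega)$. It is therefore enough to prove that $J_R*f$ converges for these.
For invariant $f$, we compare sums with integrals and use that $K$ has mean zero,
which gives $\sum_{R<|x|\le R'}J(x)=O(1/R)$. For $f=\nabla_ig$, we have
$J_R*f=(\nabla_iJ_R)*g$. Here $\nabla_iJ=O(|x|^{-d-1})$, and
$\|\nabla_iJ_R-\nabla_iJ\|_{\ell^1}=O(1/R)$. So $\cT$ is well defined,
$\cT\nabla_ig=(\nabla_iJ)*g$, and the $L^p$ bounds pass to the limit.

Finally, $\cT_D$ is the sum of $\cT$, acting for each fixed $\xi$, and of the
composition of the expectation with the principal value operator. Both have $L^p$
norm at most $C/(p-1)$. \qed

\end{document}
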